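\documentclass[10pt]{article}
\usepackage{times,amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Posterior Matching for Channels with Memory\\ and for Unknown Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend posterior matching, the sequential feedback scheme of Shayevitz and Feder, to channels with memory and to channels whose law is unknown. On a channel with $K$ hidden states the receiver holds $K$ posterior measures on the message interval. We replace Horstein's median by a few cuts that divide all of them in prescribed proportions. The resulting scheme reproduces exactly the output law of any designed input, and achieves the feedback capacity of every finite-state channel. For inputs with finite memory it meets the dependence testing bound at every block length, up to a constant factor in the number of messages, with polynomial-time encoding and decoding. A second version serves all $K$-state channels at once, and attains Gallager's random coding bound on each within a polynomial factor. A third allows arbitrary alphabets and arbitrary memory, at a cost governed by the information that past inputs carry about future outputs. We also show that nearly $K$ cuts per channel use can be necessary, and determine the feedback reliability function of strictly positive finite-state channels above the cutoff rate.
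\end{abstract}

\section{Introduction}
In Horstein's scheme~\cite{horstein} a message is a point of the unit interval, and the transmitter repeatedly reports on which side of the posterior median that point lies. Shayevitz and Feder~\cite{sf} recognized this rule and the Gaussian scheme of Schalkwijk and Kailath~\cite{sk} as instances of one principle, \emph{posterior matching}, and proved that it achieves the mutual information on a large class of memoryless channels. Randomized versions with simpler analyses followed~\cite{leg,sf2}. The discussion closing~\cite{sf} asks for more. Can the principle be carried over to channels with memory, so as to achieve the directed information? Can it be made to work on an unknown channel, or on individual sequences? Can the error probability be controlled at all rates up to the designed one?

The limits of feedback communication with memory are known through random code trees~\cite{tm,pwg}, also for unknown channels~\cite{sp}, but those codes are decoded by exhaustive search. A fixed gap to capacity can be reached efficiently by iterated compression~\cite{ooi}, and for suitable channels without feedback by polar codes~\cite{st}. Posterior matching itself has been extended to special finite-state channels, in which the transmitter can track the state~\cite{ba,aw,spk}, and to colored Gaussian noise~\cite{fs}. For unifilar channels driven by a so-called BCJR-invariant input, a scheme and an informal statement of its rate appear in~\cite{shp} and in the recent survey~\cite{survey}. We know of no such scheme for general hidden states, nor of polynomial-time codes that meet the non-asymptotic random coding bounds on general finite-state channels.

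The difficulty is that the next input must be independent of the channel state, which the transmitter does not see, and which is correlated with the message point. A cut at the median does not achieve this. Our starting observation is that the requirement is a necklace splitting problem. The joint posterior of the message point and the state is a list of $K$ measures on the interval, and all of them have to be divided in the same proportions. For a binary input $K$ cuts suffice. The posterior therefore remains a step function with few steps, and everything can be computed exactly. An unknown channel is handled by adding more measures to the list.

This yields the following answers to the questions above. For a known finite-state channel, the scheme matches any designed input, and its posterior density equals the exponentiated directed information density (Theorems~\ref{thm:match} and~\ref{thm:main}). It achieves the feedback capacity of every such channel, with no mixing or unifilarity assumption (Theorem~\ref{thm:cap}). One polynomial-time encoder and decoder attain the random coding bound on all $K$-state channels simultaneously, and satisfy a guarantee on every individual output sequence (Theorem~\ref{thm:univ}). For arbitrary alphabets and memory, matching on average still attains the information density bound (Theorem~\ref{thm:gen}).

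Several ingredients are borrowed. Simultaneous division of measures goes back to Hobby and Rice~\cite{hr} and to Alon~\cite{alon}. We obtain it by walking to a vertex of a polytope as in~\cite{bf}, one coordinate at a time as in the small sample spaces of Koller and Megiddo~\cite{km}. Storing the posterior as a list of intervals, and shifting the message points at random, appear in~\cite{leg}. Merging the rankings of a finite net of channels is due to Feder and Lapidoth~\cite{fl}, and with feedback to Shrader and Permuter~\cite{sp}. The use of feedback to limit the work of a tree decoder goes back to~\cite{wh}.

Section~\ref{sec:pre} sets up the model, and Section~\ref{sec:scheme} constructs the scheme. Achievability is proved in Section~\ref{sec:main}. Section~\ref{sec:err} treats error probability and unknown channels. Section~\ref{sec:ext} covers general channels and the lower bound on the number of cuts, and Section~\ref{sec:disc} lists what remains open. Longer proofs are in the Appendix.

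\section{Preliminaries}\label{sec:pre}
\subsection{Notations and Definitions}
Logarithms are to base $2$, $x_s^t=(x_s,\ldots,x_t)$ and $x^t=x_1^t$. The interval $[0,1)$ is identified with a circle, and $\Leb$ is Lebesgue measure on it. Running times count operations on real numbers (arithmetic, comparison, integer part and logarithm), together with evaluations of the functions that specify the channel and the input.

\subsection{Information Theoretic Notions}
The alphabets $\m X$ and $\m Y$ are finite except in Section~\ref{sec:gen}, and $A=|\m X|$. A \emph{$K$-state channel} is a kernel $W(y,s'|x,s)$ with $s,s'\in\{1,\ldots,K\}$. The outputs are fed back without noise, and neither terminal sees the states $S_t$. Let $\mathbf W(x,y)$ be the matrix with entries $W(y,s'|x,s)$. If the initial state has law $\pi$, the \emph{forward vector} is
\[
\pi\,\mathbf W(x_1,y_1)\cdots\mathbf W(x_t,y_t),
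\]
and the sum of its coordinates is the likelihood $W_\pi(y^t\|x^t)$. We write $W_s$ when the initial state is $s$. The \emph{feedback capacity} $C$ is the supremum of the rates of block codes whose error probability vanishes for every initial state.

A \emph{policy} consists of kernels $P_t(x|u_{t-1},y^{t-1})$ and a memory $u_t=\phi_t(u_{t-1},x_t,y^t)$ in a finite set $\m U_t$, with $u_0$ fixed. The product of the kernels is denoted by $P(x^n\|y^{n-1})$. Every causal input law is a policy, with $u_t=x^t$. A Markov input of order $d$ has $|\m U_t|\le A^d$, however it depends on past outputs. The \emph{designed law} of $(X^n,Y^n)$ is $P(x^n\|y^{n-1})W_\pi(y^n\|x^n)$. Its output marginal is $Q(y^n)$, and
\[
i_n=\log\frac{W_\pi(Y^n\|X^n)}{Q(Y^n)}
\]
is the \emph{directed information density}, whose mean is the directed information $I(X^n\to Y^n)$.

A \emph{cell scheme} assigns to each $y^{t-1}$ a partition of $[0,1)$ into $N_t$ half-open intervals, called \emph{cells}, that refines the partition at time $t-1$. A new endpoint is a \emph{cut}. Each cell has a \emph{label} in $\m X^t$, which extends the label of the cell it came from. We write $x^t(\theta)$ for the label at the point $\theta$. The transmitter holds a \emph{message point} $\Theta$, and sends the last symbol of $x^t(\Theta)$ at time $t$. A \emph{score} at time $n$ is a function $f\ge0$ on $[0,1)$, determined by the scheme and $y^n$ and constant on cells, such that
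\begin{equation}\label{eq:score}
\Leb\{f\ge\lambda\}\le1/\lambda\qquad\text{for all }\lambda>0 .
\end{equation}
By Markov's inequality, the posterior density of a uniform message point is a score.

Our constructions use a random \emph{seed}, which is known to both terminals and is independent of the message and the channel. Each fixed seed gives a deterministic scheme. A scheme for an infinite stream of fair bits \emph{achieves} the rate $R$ if, almost surely, for all large $n$ the receiver outputs at time $n$ a correct prefix of at least $nR$ bits. This implies achievability in the sense of~\cite{sf}.

\subsection{Vertices of Polytopes}
\begin{lemma}\label{lem:vertex}
Let $z^0$ belong to a bounded polytope $\{z\ge0:Bz=b\}$ defined by $k$ equations. Every vertex has at most $k$ nonzero coordinates. A vertex can be found in polynomial time, and it can be drawn at random so that its mean is $z^0$.
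\end{lemma}
\begin{proof}
A point $z$ is a vertex if and only if the columns of $B$ in its support are independent. If they are not, take $v\ne0$ supported there with $Bv=0$. The line through $z$ in direction $v$ leaves the polytope at two points $z+\lambda_+v$ and $z-\lambda_-v$, both of smaller support. Move to the first with probability $\lambda_-/(\lambda_++\lambda_-)$, and otherwise to the second. This preserves the mean. Start at $z^0$ and repeat.
\end{proof}

\section{Posterior Matching with Memory}\label{sec:scheme}
\subsection{The Basic Principle}
Let $\Theta$ be uniform, and let $U_t$ be the policy memory computed from the actual inputs and outputs. We ask that
\begin{equation}\label{eq:principle}
\Prob(X_t=x\mid U_{t-1},S_{t-1},Y^{t-1})=P_t(x|U_{t-1},Y^{t-1})\qquad\text{for all }t .
\end{equation}
By induction, $(U_t,S_t,Y^t)$ then has its designed law for every $t$. In particular the whole output process has the designed law. If the memory contains the last $d$ inputs, so do any $d+1$ consecutive input/output pairs. These are the two properties requested in the discussion of~\cite{sf}. For $K=1$ and a memoryless policy, (\ref{eq:principle}) says that $X_t$ has the prescribed distribution and is independent of $Y^{t-1}$.

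\subsection{The Matching Scheme}
A \emph{linear statistic} is a sequence of row vectors $\alpha_t(x^t,y^t)\in\mathbb R^{d_t}$, with $\alpha_0$ fixed and $\alpha_t=\alpha_{t-1}B_t(x_t,y_t)$ for given matrices $B_t$. The forward vector is an example.

Fix a policy and a linear statistic, and begin with a single cell. Suppose that the cells at time $t-1$ have been built and that $y^{t-1}$ has been received. Cell $j$ has a length $w_j$, and its label determines a memory value $u_j$ and a vector $\alpha_j$. Consider the arrays $z_{jx}\ge0$ that satisfy
\begin{equation}\label{eq:lp}
\sum_x z_{jx}=w_j\quad\text{for all }j,\qquad
\sum_{j:u_j=u}z_{jx}\alpha_j=P_t(x|u,y^{t-1})\sum_{j:u_j=u}w_j\alpha_j\quad\text{for all }u,x .
\end{equation}
They form a bounded polytope, which contains $z^0_{jx}=w_jP_t(x|u_j,y^{t-1})$. The \emph{matching scheme} takes a vertex $z$, cuts each cell $j$ into consecutive pieces of lengths $z_{jx}$, and appends $x$ to the label of the corresponding piece. We say that it uses \emph{random vertices} if $z$ is drawn with mean $z^0$, using a fresh part of the seed at each time.

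\begin{theorem}[Matching]\label{thm:match}
For any choice of vertices:
\begin{enumerate}[(i)]
\item At most $(A-1)|\m U_{t-1}|d_{t-1}$ cuts are made at time $t$.
\item For every $y^t$,
\[
\int_0^1\alpha_t(x^t(\theta),y^t)\,d\theta=\sum_{x^t}P(x^t\|y^{t-1})\,\alpha_t(x^t,y^t).
\]
\item If the statistic is the forward vector and $\Theta$ is uniform, then (\ref{eq:principle}) holds, and the posterior density of $\Theta$ is $W_\pi(y^n\|x^n(\theta))/Q(y^n)$.
\end{enumerate}
With random vertices and a uniform $\Theta$, in addition:
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item On any channel, the input/output process averaged over the seed has the designed law.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The equations in (\ref{eq:lp}) for one input symbol follow from the others. By Lemma~\ref{lem:vertex}, at most $N_{t-1}+(A-1)|\m U_{t-1}|d_{t-1}$ of the $z_{jx}$ are nonzero.

(ii) Let $\mu_t(u)$ be the integral of $\alpha_t$ over the cells with memory value $u$. By (\ref{eq:lp}),
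\[
\mu_t(u')=\sum_{u,x:\ \phi_t(u,x,y^t)=u'}P_t(x|u,y^{t-1})\,\mu_{t-1}(u)\,B_t(x,y_t).
\]
The sums $\sum_{x^t}P(x^t\|y^{t-1})\ind\{u_t=u\}\alpha_t$ obey the same recursion, with the same initial value. Hence the two agree, and we sum over $u$.

(iii) The probability of $\{Y^{t-1}=y^{t-1},U_{t-1}=u,S_{t-1}=s,X_t=x\}$ is $\sum_{j:u_j=u}z_{jx}\alpha_j(s)$, so (\ref{eq:lp}) gives (\ref{eq:principle}). By (ii), the integral of $W_\pi(y^n\|x^n(\theta))$ is $Q(y^n)$.

(iv) Fix $y^{n-1}$. At time $t$ the expected length of the piece labelled $x^t$ is the length of its parent times $P_t(x_t|u_{t-1},y^{t-1})$. Thus $\E\,\Leb\{\theta:x^n(\theta)=x^n\}=P(x^n\|y^{n-1})$. Multiplying by the likelihood gives the joint probability of $(x^n,y^n)$.
\end{proof}

Each step takes time polynomial in $N_{t-1}$, $A$, $|\m U_{t-1}|$, $d_{t-1}$ and $d_t$.

\begin{example}[BSC]
Take $K=1$ and a uniform binary input. Sending $0$ to the left of the posterior median and $1$ to its right splits at most one cell, and is a vertex of (\ref{eq:lp}). So Horstein's scheme is a matching scheme.
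\end{example}

\begin{example}[All $K$-state channels]\label{ex:all}
For states $s,s'$ and an array of integers $\tau$, let $\alpha_t(s,s',\tau)$ count the state sequences from $s_0=s$ to $s_t=s'$ along which each quadruple $(s_{k-1},x_k,y_k,s_k)$ occurs as often as $\tau$ specifies. This is a linear statistic with $d_t\le K^2(t+1)^{K^2A|\m Y|}$. The forward vector of every $K$-state channel is a linear image of it, so (\ref{eq:lp}) holds for that vector too. Thus one deterministic encoder, making polynomially many cuts when $|\m U_t|$ is polynomial, satisfies (\ref{eq:principle}) on all $K$-state channels at once.
\end{example}

\begin{example}[Differential channel]\label{ex:diff}
Let $Y_t=X_t\oplus S_{t-1}$ and $S_t=X_t$, with $S_0$ uniform and a uniform i.i.d.\ policy. The directed information rate is $1$. Given $Y^{t-1}$, the states $S_0$ and $S_{t-1}$ determine each other. So (\ref{eq:principle}) makes $Y_t$ uniform given $(S_0,Y^{t-1})$, and $S_0$ is independent of the whole output. Hence so is $X_1=Y_1\oplus S_0$, which is a function of $\Theta$. No scheme satisfying (\ref{eq:principle}) lets the receiver recover a uniform message point on this channel.
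\end{example}

\section{Achieving the Directed Information}\label{sec:main}
\subsection{Main Result}
Example~\ref{ex:diff} shows that the posterior may concentrate on several intervals. We therefore place the message points on a slightly sparse set, at a negligible cost in rate.

\begin{theorem}[Achievability]\label{thm:main}
Take any $K$-state channel, initial law and policy, and run the matching scheme for the forward vector with random vertices. The message points and decoders of Section~\ref{sec:proof} take time polynomial in $n$, $K$, $A$ and $\max_{t\le n}|\m U_t|$, and satisfy the following.
\begin{enumerate}[(i)]
\item For all $n$ and $M$, the error probability with $M$ equiprobable messages, averaged over the seed, is at most
\begin{equation}\label{eq:dt}
\E\min\{1,\,6M\,2^{-i_n}\},
\end{equation}
where the expectation is under the designed law. In particular some fixed seed attains (\ref{eq:dt}).
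\item If $|\m U_t|$ grows polynomially and $\liminf i_n/n\ge I$ almost surely under the designed law, then for almost every seed the sequential scheme achieves every $R<I$.
\end{enumerate}
\end{theorem}
The dependence testing bound of~\cite{ppv} is (\ref{eq:dt}) with $(M-1)/2$ in place of $6M$. So the price of polynomial-time decoding is a constant number of bits.

\begin{theorem}[Feedback capacity]\label{thm:cap}
For every finite-state channel there is a policy, computable in polynomial time and with $|\m U_t|=O(t)$, such that for almost every seed the sequential scheme achieves every $R<C$ from every initial state.
\end{theorem}
\begin{proof}See the Appendix.\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Here is the idea. By Theorem~\ref{thm:match}, the posterior density at the true point is $2^{i_n}$. The points that look at least as likely therefore fill a few intervals, of total length at most $2^{-i_n}$. An arithmetic progression with a random step is unlikely to have another of its points there.

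\begin{lemma}\label{lem:int}
Let $b$ be uniform on $[\delta,2\delta]$, let $c$ be any point and let $F$ be a measurable subset of the circle. Then
\[
\sum_{0<|k|<1/(4\delta)}\Prob(c+kb\in F)\le\frac{3\,\Leb(F)}{2\delta}.
\]
\end{lemma}
\begin{proof}
The numbers $kb$ lie in $(-\frac12,\frac12)$, so they do not wrap around. The density of $kb$ at $v$ is $1/(|k|\delta)$ if $k$ has the sign of $v$ and $|v|/2\delta\le|k|\le|v|/\delta$, and is zero otherwise. The reciprocals of the positive integers in an interval $[z,2z]$ sum to at most $3/2$.
\end{proof}

\paragraph{Block codes.} Let $a$ be uniform on $[0,1)$ and let $b$ be uniform on $[1/4M,1/2M]$, independently. Message $m\in\{0,\ldots,M-1\}$ has the point $\theta_m=a+mb \bmod 1$. Given a score $f$, the decoder chooses a message whose point has the largest score. To do so it determines, by a constant number of divisions per cell, which message points each cell contains.

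\begin{lemma}\label{lem:block}
For each $m$, the point $\theta_m$ is uniform and independent of $b$. Given $\theta_m=\theta$, the output $y^n$ and the rest of the seed, the probability that another message scores at least $f(\theta)$ is at most $\min\{1,6M/f(\theta)\}$.
\end{lemma}
\begin{proof}
The first claim holds because $a$ is uniform. When $m$ is sent, the output depends on $(a,b)$ only through $\theta_m$, so $b$ keeps its law under the conditioning. Apply Lemma~\ref{lem:int} with $\delta=1/4M$, $c=\theta$ and $F=\{f\ge f(\theta)\}$, and use (\ref{eq:score}).
\end{proof}

\paragraph{Sequential transmission.} Parse the bit stream into words $m_j\in\{0,\ldots,2^j-1\}$, for $j=1,2,\ldots$ Put
\[
g_j=2^{\lceil\log^2(j+3)\rceil}\ge16,\qquad \delta_0=1,\qquad\delta_j=\frac{\delta_{j-1}}{2^jg_j}.
\]
Let $a$ be uniform on $[0,1)$ and $b_j$ uniform on $[\delta_j,2\delta_j]$, all independent. The message point is $\Theta=a+\sum_jm_jb_j\bmod1$, and the \emph{base point} of a prefix $m^j$ is $a+\sum_{l\le j}m_lb_l \bmod 1$. Note that
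\begin{equation}\label{eq:tail}
\sum_{l>j}m_lb_l\le\sum_{l>j}2\delta_{l-1}/g_l\le\delta_j/4 .
\end{equation}
Let $F_j$ be the set of points lying at most $\delta_j$ to the left of a point with score at least $1/\delta_j$. Call a prefix $m^j$ \emph{plausible} if its base point is in $F_j$. At time $n$ the decoder finds the largest $j\in[n^{1/4},n]$ for which a plausible prefix exists, and outputs the first $j-1$ words of such a prefix. If there is none, it outputs nothing. By (\ref{eq:tail}) the base points are in lexicographic order around the circle, so a binary search for each cell and each $j$ does the job.

\begin{lemma}\label{lem:seq}
There is a sequence $\epsilon_n$, decaying faster than any power of $n$, such that the following holds for every cell scheme and score.
\begin{enumerate}[(i)]
\item Given the message, $\Theta$, $Y^n$ and the seed of the cell scheme, the probability of a wrong output at time $n$ is at most $(N_n+1)\epsilon_n$.
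\item If $n$ is large and $\log f(\Theta)\ge k$ for some $k\in[n^{3/4},n^{3/2}]$, the output has at least $k-O(\sqrt k\log^2k)$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) As before, $\Theta$ is uniform and independent of the $b_j$, which therefore keep their law under the conditioning. By (\ref{eq:score}), $\Leb(F_j)\le(N_n+1)\delta_j$. Consider the prefixes $\tilde m^j$ that first differ from the message at word $k<j$. The words $\tilde m_{k+1},\ldots,\tilde m_j$ can be chosen in $\delta_k/(\delta_jg_{k+1}\cdots g_j)$ ways. For each choice the base point is $c+(\tilde m_k-m_k)b_k$, where $c$ depends only on $\Theta$ and on the $b_l$ with $l>k$. Since $2^k<1/(4\delta_k)$, Lemma~\ref{lem:int} bounds the expected number of plausible prefixes of this kind by
\[
\frac{3(N_n+1)}{2\,g_{k+1}\cdots g_j}.
\]
The sum over $k<j$ is at most $2(N_n+1)/g_j$. Take $\epsilon_n=2\sum_{j\ge n^{1/4}}1/g_j$.

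(ii) Let $j$ be the largest index with $\log(1/\delta_j)\le k$. Since $\log(1/\delta_j)=j(j+1)/2+O(j\log^2j)$, we have $j\sim\sqrt{2k}$, which lies in $[n^{1/4},n]$. By (\ref{eq:tail}) the true prefix $m^j$ is plausible. The output thus has at least $j(j-1)/2=k-O(\sqrt k\log^2k)$ bits.
\end{proof}

To prove Theorem~\ref{thm:main}, take the posterior density as the score. By Theorem~\ref{thm:match}, $f(\Theta)=2^{i_n}$, the process has the designed law, and $N_n\le1+(A-1)K\sum_{t<n}|\m U_t|$. Lemma~\ref{lem:block} gives (i). For (ii), the error probabilities in Lemma~\ref{lem:seq} are summable, so almost surely only finitely many outputs are wrong. The same lemma gives the rate, and Fubini's theorem gives the statement for almost every seed. \qed

\section{Error Probability Analysis}\label{sec:err}
The bound (\ref{eq:dt}) does not give the best error exponent, and its decoder needs to know the channel. Both defects are removed by matching the entire distribution of the likelihood, for a net of channels.

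For a channel $W$ with smallest nonzero entry $w$, put $\kappa=2\prod_{t\ge1}\max\{1,2^{-t}/w\}$, which is finite. For an initial state $s$ and $\rho\ge0$, define
\begin{align*}
G(x^n,y^n)&=\sum_{\tilde x^n}P(\tilde x^n\|y^{n-1})\,\ind\{\kappa W_s(y^n\|\tilde x^n)\ge W_s(y^n\|x^n)\},\\
\Gamma_n(\rho,P)&=\sum_{y^n}\Big(\sum_{x^n}P(x^n\|y^{n-1})\,W_s(y^n\|x^n)^{1/(1+\rho)}\Big)^{1+\rho}.
\end{align*}
Apart from the constant $\kappa$, the quantity $\E\min\{1,MG\}$ is the random coding union bound~\cite{ppv}. The quantity $M^\rho\Gamma_n$ is Gallager's bound for random code trees~\cite{pwg}.

\begin{theorem}[Universality]\label{thm:univ}
Fix $K$, the alphabets and a policy. There are a linear statistic of polynomial dimension, a score $f$ and a polynomially bounded sequence $\Lambda_n$, none depending on the channel, such that the following holds for any choice of vertices.
\begin{enumerate}[(i)]
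\item For every $K$-state channel, every $s$, and all $\theta$ and $y^n$ with $Q(y^n)>0$, writing $x^n=x^n(\theta)$,
\[
f(\theta)\ \ge\ \frac1{\Lambda_nG(x^n,y^n)}\ \ge\ \frac1{\kappa\Lambda_n}\cdot\frac{W_s(y^n\|x^n)}{Q(y^n)} .
\]
\item For all $n$ and $M$ there is one pair $(a,b)$ whose block code satisfies, on every $K$-state channel, from every initial state and for every $\rho\in[0,1]$,
\[
P_e\ \le\ 6\kappa\Lambda_n^2\,\E\min\{1,MG\}\ \le\ 6\kappa^2\Lambda_n^2\,M^\rho\,\Gamma_n(\rho,P).
\]
\end{enumerate}
Encoding and decoding take time polynomial in $n$ and $\max_{t\le n}|\m U_t|$.
\end{theorem}
\begin{proof}
\emph{The net.} Let $\langle v\rangle_t$ be the number $v\ge0$ truncated to $3+\lceil2\log(t+1)\rceil$ significant binary digits. The relative error is at most $1/(4(t+1)^2)$. Let $W^{[t]}$ be the array obtained by replacing each nonzero entry $v$ of $W$ by $\langle\max\{v,2^{-t}\}\rangle_t$. Then $(W^{[t]})^{[t-1]}=W^{[t-1]}$, and each entry of $W^{[t]}$ has $O(t^3)$ possible values. Let $\m N_t$ be the set of pairs $\nu=(V,s)$, where $V$ is an array of such values and $s$ is a state. Its size $\Lambda_t$ is polynomial in $t$. The \emph{parent} of $(V,s)$ is $(V^{[t-1]},s)$, and $\m N_0$ is the set of states.

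\emph{The statistic.} Let $v_0^s$ be the $s$th unit vector. For $\nu=(V,s)\in\m N_t$ with parent $\nu'$, define coordinatewise
\[
v_t^\nu=\big\langle v_{t-1}^{\nu'}\,\mathbf V(x_t,y_t)\big\rangle_t .
\]
The nonzero coordinates of $v_t^\nu$ lie between $2^{-t(t+1)/2}$ and $K^t$, so this vector has polynomially many possible values. The indicators $\alpha_t(\nu,v)=\ind\{v_t^\nu=v\}$ form a linear statistic. Let $L_\nu(x^n,y^n)$ be the sum of the coordinates of $v_n^\nu$. All terms are nonnegative, and $\prod_t(1-1/(4(t+1)^2))^2>\frac12$. Therefore
\begin{equation}\label{eq:sand}
\tfrac12W_s(y^n\|x^n)\le L_\nu(x^n,y^n)\le\tfrac\kappa2W_s(y^n\|x^n)\qquad\text{for }\nu=(W^{[n]},s).
\end{equation}
By Theorem~\ref{thm:match}(ii), for each $\nu$ and $y^n$,
\begin{equation}\label{eq:law}
\text{the law of $L_\nu(x^n(\theta),y^n)$ under $\Leb$ is the law of $L_\nu(\cdot,y^n)$ under $P(\cdot\|y^{n-1})$.}
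\end{equation}

\emph{The score.} Let $r_\nu(\theta)$ be the measure of the set of points at which $L_\nu$ is at least its value at $\theta$. Then $\Leb\{r_\nu\le r\}\le r$ for every $r$. By the union bound, $f=1/(\Lambda_n\min_\nu r_\nu)$ is a score. For $\nu=(W^{[n]},s)$, (\ref{eq:sand}) and (\ref{eq:law}) give $r_\nu(\theta)\le G(x^n(\theta),y^n)$. Markov's inequality gives $G\le\kappa Q/W_s$. This proves (i).

\emph{The code.} For $\nu\in\m N_n$ put
\[
e_\nu(a,b)=\frac1M\sum_m\sum_{y^n}L_\nu(x^n(\theta_m),y^n)\,\ind\{\text{the decoder does not output $m$ on }y^n\}.
\]
The bound of Lemma~\ref{lem:block} holds for each fixed $y^n$. Averaging over $(a,b)$ therefore gives
\[
\E e_\nu\le6\Lambda_n\sum_{y^n}\int_0^1L_\nu\,\min\{1,Mr_\nu\}\,d\theta .
\]
The integrand is a function of $L_\nu$. By (\ref{eq:law}) the integral can be replaced by an average over $P(\cdot\|y^{n-1})$. For $\nu=(W^{[n]},s)$, (\ref{eq:sand}) then yields $\E e_\nu\le3\kappa\Lambda_n\E\min\{1,MG\}$ and $P_e\le2e_\nu$.

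The sum of $e_\nu/\E e_\nu$ over those $\nu$ with $\E e_\nu>0$ has mean at most $\Lambda_n$, and the other $e_\nu$ vanish almost surely. So some pair $(a,b)$ has $e_\nu\le\Lambda_n\E e_\nu$ for all $\nu$. This is the first inequality in (ii). For the second, use $\min\{1,MG\}\le(MG)^\rho$, and bound the indicator in $G$ by the likelihood ratio times $\kappa$, raised to the power $1/(1+\rho)$.
\end{proof}

\begin{remark}[Sequential and individual settings]\label{rem:ind}
With random vertices, part (i) and Lemma~\ref{lem:seq} extend Theorem~\ref{thm:main}(ii) to a scheme that does not know the channel. Moreover, neither result makes any assumption on how the outputs arise, provided that they depend on the $b_j$ only through $\Theta$. Let $|\m U_t|$ be polynomial, and suppose that some $K$-state model gives the observed sequences an information density of at least $nR+\log\kappa$, for a fixed $R>0$. Then the receiver outputs $nR-O(\sqrt n\log^2n)$ bits. The probability of a wrong output decays faster than any power of $n$.
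\end{remark}

\begin{example}[Unknown memoryless channel]\label{ex:dmc}
The policy may itself learn the channel. Let the $j$th epoch last $j$ channel uses. During it, draw the inputs i.i.d.\ from the distribution $p_j$ that maximizes the mutual information of the empirical channel seen so far, among distributions whose entries are positive multiples of $1/(j+A)$. The memory consists of $p_j$ and the joint type, so it has polynomial size. The Appendix shows that $\liminf i_n/n\ge C$ on every discrete memoryless channel. Hence a single scheme achieves the capacity of each of them.
\end{example}

We next show that the exponents of Theorem~\ref{thm:univ} are optimal at high rates. Let $F_\ell(\rho)=\max_P\big(-\log\Gamma_\ell(\rho,P)\big)$ for the initial state $s=1$. Let $P_e^*(n,R)$ be the least error probability of a feedback code with $\lceil2^{nR}\rceil$ messages, from any fixed initial state.

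\begin{theorem}[Reliability]\label{thm:rel}
Suppose that all entries of $W$ are positive. Then $E_0(\rho)=\lim_\ell F_\ell(\rho)/\ell$ exists, and for $R>0$ every limit point of $-\frac1n\log P_e^*(n,R)$ lies between
\[
\sup_{0\le\rho\le1}\,[E_0(\rho)-\rho R]\qquad\text{and}\qquad\sup_{\rho\ge0}\,[E_0(\rho)-\rho R].
\]
The two coincide for $R\ge E_0(1)$. Polynomial-time matching schemes come arbitrarily close to the first.
\end{theorem}
\begin{proof}See the Appendix.\end{proof}

\section{Extensions}\label{sec:ext}
\subsection{Arbitrary Alphabets and Arbitrary Memory}\label{sec:gen}
Now let the alphabets be standard Borel spaces. The channel is any sequence of densities $W_t(y|x^t,y^{t-1})$ with respect to a fixed $\sigma$-finite measure, and the policy is any sequence of kernels $P_t(dx|x^{t-1},y^{t-1})$. Define $W(y^n\|x^n)$, $Q$ and $i_n$ as before, using densities. With $p$ denoting conditional densities under the designed law, put
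\[
j_{t,n}=\log\frac{p(Y_t^n\mid X^t,Y^{t-1})}{p(Y_t^n\mid Y^{t-1})},\qquad D_n=\sum_{t=1}^n2^{j_{t,n}} .
\]
The mean of $j_{t,n}$ is $I(X^t;Y_t^n|Y^{t-1})$, the information that the inputs so far carry about the outputs to come.

There may now be infinitely many measures to divide, so we match only on average. The seed contains an independent uniform variable for each time and each interval with rational endpoints. At time $t$, each cell uses its own variable to draw an input from the policy applied to its label. After $y_t$ is received, the \emph{mass} of a cell with label $x^t$ is its length times $W(y^t\|x^t)/Q(y^t)$. A cell of mass $\mu>1$ is cut into $\lceil\mu\rceil$ equal cells, each with the same label. Let $Z_t$ be the total mass. A step costs one draw from the policy and one evaluation of the channel per cell, and one evaluation of $Q$.

\begin{theorem}[General channels]\label{thm:gen}
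With a uniform message point, the input/output process of this scheme has the designed law, and
\[
N_n\le1+\sum_{t<n}Z_t,\qquad\E[Z_n\mid X^n,Y^n]\le D_n .
\]
The block code with $M$ messages has error probability at most $\E\min\{1,6MD_n2^{-i_n}\}$, averaged over the seed.

Suppose also that $\max_{t\le n}\E\,2^{\epsilon j_{t,n}}$ is polynomially bounded for some $\epsilon\in(0,1]$. Then $N_n$ is almost surely polynomially bounded, and Theorem~\ref{thm:main}(ii) holds without the hypothesis on $\m U_t$.
\end{theorem}
\begin{proof}
The cell containing $\Theta$ draws each input from the policy with a fresh variable, which gives the designed law. A cell of mass $\mu$ receives at most $\mu$ cuts, which gives the bound on $N_n$.

Condition on $(\Theta,X^n,Y^n)$. This determines the cell $I_t$ that contains $\Theta$ when the $t$th input is drawn. Its mass is then at most $1$, so its length is at most $2^{-i_{t-1}}$, where $i_0=0$. The seed variables that these cells do not use remain independent and uniform. Put $I_{n+1}=\emptyset$, and take $\theta\in I_t\setminus I_{t+1}$. Its label starts with $X^t$, and continues with draws from the policy that use only those other variables. The conditional mean of its likelihood ratio is therefore
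\[
\frac{W(Y^{t-1}\|X^{t-1})\;p(Y_t^n\mid X^t,Y^{t-1})}{Q(Y^n)}=2^{i_{t-1}}\,2^{j_{t,n}} .
\]
Integrating over $\theta$ and summing over $t$ bounds the conditional mean of $Z_n$ by $D_n$.

The posterior density at $\Theta$ is $2^{i_n}/Z_n$. Lemma~\ref{lem:block} and Jensen's inequality give the error bound. Under the last hypothesis, $\E Z_n^\epsilon\le\E D_n^\epsilon\le\sum_t\E\,2^{\epsilon j_{t,n}}$ is polynomially bounded. By Markov's inequality and the Borel--Cantelli lemma, almost surely $Z_n$ and $N_n$ are eventually below a fixed polynomial. Lemma~\ref{lem:seq} completes the proof.
\end{proof}

\begin{example}[Gaussian state-space channels]
Let the designed process be jointly Gaussian. Suppose that, given $Y^{t-1}$, the inputs $X^t$ affect $Y_t^n$ through at most $r$ linear functionals, and that $I(X^t;Y_t^n|Y^{t-1})=O(\log n)$. In terms of the canonical correlations $c_k$ and independent standard normal variables $\xi_k,\eta_k$,
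\[
j_{t,n}=\E j_{t,n}+\tfrac{\log e}2\sum_{k\le r}c_k(\xi_k^2-\eta_k^2).
\]
Hence $\E\,2^{j_{t,n}/2}\le(4/3)^{r/2}\,2^{\E j_{t,n}/2}$, and the hypothesis holds with $\epsilon=\frac12$.
\end{example}

\subsection{The Number of Cuts}
The growth of the number of cuts with $K$ cannot be avoided. The \emph{delay channel} has a binary input and output $Y_t=X_{t-d}$, where $X_t=0$ for $t\le0$. It has $K=2^d$ states and capacity $1$, which Theorem~\ref{thm:main} achieves with $K$ cuts per channel use.

\begin{theorem}\label{thm:cuts}
On the delay channel, a cell scheme with at most $c\ge1$ cuts per channel use cannot achieve a rate above $(\log c+2\log d+3)/d$, however the message points are placed. In particular, achieving capacity requires $c\ge K/(8\log^2K)$.
\end{theorem}
\begin{proof}See the Appendix.\end{proof}

Thus a scheme that compares the message point with one threshold at a time, as Horstein's does, may achieve an arbitrarily small fraction of the capacity of a channel with memory.

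\section{Discussion}\label{sec:disc}
We have replaced the single median of posterior matching by a simultaneous division of several measures. Memory in the channel and ignorance of its law then enter in the same way, as additional linear constraints. The random coding bounds become attainable in polynomial time because feedback allows the transmitter to balance these constraints along the one output sequence that occurs.

The results have three limitations. First, the codes contain a seed. Random seeds work, but we do not exhibit a good one; in Theorem~\ref{thm:univ}(ii) the seed is just two numbers. Second, the policy is taken as given. The one in Theorem~\ref{thm:cap} is found by a slow exhaustive search, and we claim no rate of convergence to capacity. Third, the degree of the polynomials in Theorem~\ref{thm:univ} grows with $K$ and the alphabets, whereas for a known channel the running time is polynomial in $K$.

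The memoryless scheme of~\cite{sf} is also a recursion on a single real number, while ours keeps a growing list of cells. It would be interesting to know for which channels with memory a recursion of fixed dimension suffices.

\appendix
\section{Main Proofs}
We use the following fact twice. If $\sigma$ is a random variable with at most $k_n$ values, and $Q(\sigma|y^n)$ is its conditional law given the outputs, then $\E[1/Q(\sigma|Y^n)]\le k_n$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:genie}
\log Q(\sigma|Y^n)\ge-\log k_n-2\log n\qquad\text{for all large }n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Let $I_s(P)$ be the directed information of a policy $P$ of length $\ell$ from initial state $s$, and put $C_\ell=\frac1\ell\max_P\min_sI_s(P)$. A block code with a uniform message induces a policy, for which $I_s(P)$ is the mutual information between the message and the output. Fano's inequality thus gives $C\le\liminf C_\ell$.

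Divide time into blocks of lengths $\ell_j\to\infty$, with $\ell_j=O(\log\log j)$. In block $j$, start afresh a policy with $\min_sI_s\ge\ell_j(C_{\ell_j}-o(1))$. The memory only has to hold the inputs of the current block. Such a policy can be found among those whose probabilities are multiples of $\ell_j^{-2}$. Indeed, rounding changes the joint law by $O(1/\ell_j)$ in total variation, and hence changes $I_s$ by $O(1)$. If $\ell_j$ grows slowly enough, the search takes polynomial time.

Let $\pi$ be uniform, and work under the designed law. Suppose that $J$ blocks are complete at time $n$, and let $\sigma$ list the states at time $0$, at the ends of these blocks and at time $n$. For a block with inputs $x$, outputs $y$, first state $s$ and last state $s'$, put
\[
\xi=\log\frac{W_s(y,s'\|x)}{Q_s(y,s')},
\]
where $Q_s$ is the designed law of $(y,s')$ from state $s$. Write $\xi_j$ for block $j$ and $\xi'$ for the incomplete block. Both $W_\pi(y^n,\sigma\|x^n)$ and $Q(y^n,\sigma)$ factor over the blocks, and the first is at most $W_\pi(y^n\|x^n)$. Therefore
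\[
i_n\ge\sum_{j\le J}\xi_j+\xi'+\log Q(\sigma|Y^n).
\]
Since $J=o(n)$, (\ref{eq:genie}) shows that the last term is at least $-o(n)$. So is $\xi'$, by the same argument, since $\E\,2^{-\xi'}\le1$.

Given the past, the mean of $\xi_j$ is $I_s$ plus a conditional relative entropy between two laws of $s'$. It is thus at least $\ell_j(C_{\ell_j}-o(1))$. Also $\E\,2^{-\xi_j}\le1$ and $\E\,2^{\xi_j}\le K|\m Y|^{\ell_j}$, so $\E\xi_j^2=O(\ell_j^2)$. As $\sum_j\ell_j^2/j^2<\infty$, the strong law for martingales gives $\liminf i_n/n\ge C$ almost surely. Apply Theorem~\ref{thm:main}(ii). Every initial state has positive probability, so the conclusion holds from each.
\end{proof}

\begin{proof}[Proof for Example~\ref{ex:dmc}]
Each input symbol appears in epoch $j$ with conditional probability bounded away from zero, so it appears infinitely often. The empirical channel therefore converges to $W$, and $I(p_j,W)\to C$. Let $\sigma$ list the distributions used up to time $n$. It has $2^{O(\sqrt n\log n)}$ values. Let $q_t$ be the output distribution induced by the one in use at time $t$. Then $Q(y^n,\sigma)\le\prod_tq_t(y_t)$, and so
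\[
i_n\ge\sum_{t\le n}\log\frac{W(Y_t|X_t)}{q_t(Y_t)}+\log Q(\sigma|Y^n).
\]
The terms of the sum have conditional means tending to $C$ and bounded second moments. The strong law for martingales and (\ref{eq:genie}) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Let $w$ be the smallest entry of $W$, and put $\gamma=\log(1/w)$. Comparing the first factors of the matrix products gives $wW_1\le W_s\le W_1/w$ for all $s$. Concatenating two policies therefore multiplies their values of $\Gamma$, up to a factor of at most $1/w$. Hence $F_\ell-\gamma$ is superadditive, and
\begin{equation}\label{eq:fekete}
E_0(\rho)=\lim_\ell F_\ell(\rho)/\ell=\sup_\ell\,(F_\ell(\rho)-\gamma)/\ell .
\end{equation}
Repeat an optimal policy of length $\ell$, which needs bounded memory. A final incomplete block has $\Gamma\le1$ by Jensen's inequality. Theorem~\ref{thm:univ}(ii) then gives the exponent $(F_\ell(\rho)-\gamma)/\ell-\rho R$ for each $\rho\in[0,1]$. This proves the lower bound.

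For the upper bound we use the sphere packing bound with feedback~\cite[Theorem 1]{nak}, in the following form. On a discrete memoryless channel $V$ with positive entries, feedback codes of rate $R'>0$ have error exponent at most $\sup_{\rho\ge0}[E_0^V(\rho)-\rho R']$, where $E_0^V$ is Gallager's function maximized over the input distribution. (The cited theorem covers rates below capacity. The bound tends to zero at capacity, and larger rates follow by passing to subcodes.)

Let the input of $V$ be a state $s$ together with a tree $\tau$, which specifies $x_t$ as a function of $y^{t-1}$ for $t\le\ell$. Its output is $(y^\ell,s')$, with probability $W_s(y^\ell,s'\|\tau(y^\ell))$. A feedback code for $W$ can be run on $V$ with the same error probability, by choosing $s$ to be the last state reported. Considering the last factor of the matrix product gives
\[
V(y^\ell,s'|s,\tau)\ge w\,W_s(y^\ell\|\tau(y^\ell))\ge w^2\,W_1(y^\ell\|\tau(y^\ell)).
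\]
A distribution on trees induces a policy. Hence $E_0^V(\rho)\le F_\ell(\rho)+2\gamma\le\ell E_0(\rho)+3\gamma$, by (\ref{eq:fekete}). Apply the sphere packing bound with $R'$ tending to $\ell R$, divide by $\ell$, and let $\ell\to\infty$.

Finally, every policy is a mixture of trees. So $-\log\Gamma_\ell(\rho,P)$ is a Gallager function of the channel whose inputs are trees, and is concave in $\rho$ and zero at $\rho=0$~\cite{gal}. Thus $E_0(\rho)\le\rho E_0(1)$ for $\rho\ge1$, and these values of $\rho$ contribute nothing when $R\ge E_0(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
Fix the seed and any distribution of the message point. Let $V_t\ge1$ be the number of cells at time $t$ whose labels are consistent with $Y^t$, so that $V_0=1$. Let $h_t$ be the entropy of $Y_{t+1}$ given the observed value of $Y^t$. Each cell is consistent with only one value of the next output. The two possible values of $V_{t+1}$ therefore sum to at most $V_t+c$.

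Put $\psi_t=\log(V_t+cd)$. Always $\psi_{t+1}-\psi_t\le\log(1+1/d)\le3/d$. By Gibbs' inequality,
\[
\E[\psi_{t+1}\mid Y^t]\le\log(V_t+c+2cd)-h_t .
\]
Call the time $t$ \emph{high} if $V_t\ge cd^2$, and \emph{low} otherwise. At a high time the right side is at most $\psi_t+3/d-h_t$. Since $\psi_n\ge\psi_0$, the expected sum of $h_t$ over the high times $t<n$ is at most $3n/d$.

Let $\tau_1$ be the first low time, and let $\tau_{k+1}$ be the first low time not before $\tau_k+d$. At most $\lceil n/d\rceil$ of the windows $[\tau_k,\tau_k+d)$ begin before $n$, and they cover all low times before $n$. The next $d$ outputs after time $\tau_k$ have already been sent, so they are determined by the label of one of fewer than $cd^2$ cells. The expected sum of $h_t$ over the window is their conditional entropy, which is at most $\log(cd^2)$. Altogether
\[
H(Y^n)\le\lceil n/d\rceil\log(cd^2)+3n/d,
\]
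and Fano's inequality gives the claim.
\end{proof}

\end{document}
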